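\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}[1]{\underline{#1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Block-wise Ward identities for all background gluon vertices\\
in the PT-BFM scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scheme based on the pinch technique and the background field
method, the Schwinger-Dyson equation of the gluon self-energy splits into
four separately transverse blocks of diagrams. The corresponding block-wise
Ward identity has been demonstrated for three background gluons and
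conjectured for four. We prove it for any number $n$ of background gluons,
on each of the $n-1$ legs other than the one for which the equation is
written. The dressed vertices may be exact or approximate and may contain
massless poles, provided that they obey their own Ward identities. We then
show that the remaining leg behaves differently. For every $n\geq 3$, each
nonempty proper subset of the four blocks violates the Ward identity of
that leg, as well as Bose symmetry, at two loops in the Feynman gauge.
Finally, we remove both defects by an explicit linear symmetrization. It
turns each block into a family of Bose symmetric vertices that obey the
Ward identities on all legs. It leaves the exact vertices and every block
of the self-energy unchanged, and it creates no massless pole in any channel.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A gluon mass found in a truncated Schwinger-Dyson (SD) equation is
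meaningful only if the truncation respects gauge invariance, because a
violation of the symmetry can itself imitate a mass. This concern led
Cornwall to the pinch technique (PT)~\cite{Cornwall}. The Green's functions
of the PT coincide with those of the background field method
(BFM)~\cite{Abbott} in the Feynman gauge~\cite{BPreview}, and obey linear
Ward identities (WIs). The resulting PT-BFM scheme underlies much of the
present work on gluon mass generation; see~\cite{FP,Binosi} for recent reviews.

The structural fact on which its truncations rest is due to Aguilar and
Papavassiliou~\cite{AP}. They divided the SD equation of the background
gluon self-energy into four blocks, containing the gluonic and the ghost
diagrams with one and with two dressed loops, and proved that each block is
transverse. One may therefore drop blocks without spoiling transversality.
This property was subsequently built into an SD equation for the
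conventional propagator~\cite{BP}.

Much less is known for vertices. The linear WIs of the complete vertices
follow from background gauge invariance, and have been studied explicitly
at one loop~\cite{four,AS}. At the level of individual dressed blocks, the
strongest result known to us is that of Aguilar, Ferreira, Ib\'a\~nez,
Oliveira and Papavassiliou~\cite{Patterns}. By contracting the diagrams one
at a time, they showed that each block of the background three-gluon vertex
yields the difference of the matching blocks of the self-energy. They asked
whether the pattern is common to all background vertices, and conjectured
it for the four-gluon vertex.

In this article we answer that question for all vertices and all legs.
An SD equation singles out one leg, which always ends on a tree-level
vertex. We call it the {\it bare leg}, and the others {\it dressed legs}.
The distinction is immaterial for the self-energy, but it turns out to be
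essential for the vertices. Our three results are the following.

(i) {\it Dressed legs:} For every $n$, each block of the $n$-gluon vertex
obeys the WI of every dressed leg. The case $n=2$ is the result
of~\cite{AP}, the case $n=3$ is Eq.~(3.9) of~\cite{Patterns}, and the case
$n=4$ proves their conjecture in the same form. We generate all vertices
from one equation in an external field. This device is familiar from
conserving approximations~\cite{BK} and from the ``gauging of
equations''~\cite{KB}; what we add is the identification of the four blocks
with four covariant currents.

(ii) {\it The bare leg:} For every $n\geq3$ the block-wise WI is false on
the bare leg. We show this by computing a nonlocal two-loop term in closed
form for all four blocks. It also follows that the blocks are not Bose
symmetric. The usual remedy for the lack of Bose symmetry is to average
over the choice of the bare leg~\cite{average}. Already for $n=3$, this
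spreads the violation of the WI to all legs.

(iii) {\it Gauge-invariant symmetrization:} We construct a linear operation
that restores Bose symmetry and all $n$ WIs at once, block by block.
The exact quantum correction to the background effective action thereby
becomes a sum of four separately gauge-invariant functionals. Each is
computed from the diagrams of one block alone, and their quadratic terms
are the four blocks of~\cite{AP}.

Section~\ref{sec:scheme} sets up the SD equations. The three results are
stated precisely and demonstrated in Secs.~\ref{sec:dressed},
\ref{sec:bare} and \ref{sec:sym}, respectively. Their scope is discussed in
Sec.~\ref{sec:concl}, and two one-loop functions are computed in the Appendix.

\section{The background vertices in the PT-BFM scheme}
\label{sec:scheme}

We first fix the notation, then write the SD equations of all background
vertices in closed form, and finally specify what is assumed about their
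dressed ingredients.

\subsection{Conventions}

We consider Euclidean $SU(N)$ Yang-Mills theory in $d=4-2\epsilon$
dimensions, and set $[dk]=d^dk/(2\pi)^d$ and
$P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. For adjoint quantities we
write $X\cdot Y=X^aY^a$ and $(X\times Y)^a=f^{abc}X^bY^c$. The
antisymmetric matrix $\ad{X}$ is defined by $\ad{X}Y=X\times Y$, and
\be
\tr(\ad{X}\,\ad{Y})=-C_A\,X\cdot Y\,,\qquad
\tr(\ad{X}\,\ad{Y}\,\ad{Z})=-\tfrac12 C_A\,X\cdot(Y\times Z)\,.
\label{color}
\ee
The gauge field is $B+gQ$, where $Q$ is the quantum field and the coupling
has been absorbed into the background $B$. We define
\be
D_\mu=\partial_\mu+\ad{B}_\mu\,,\qquad
[D_\mu,D_\nu]=\ad{F}_{\mu\nu}\,,\qquad
E_\mu=D_\nu F_{\mu\nu}=\frac{\delta S_0}{\delta B_\mu}\,,
\ee
with $S_0=\frac14\int F_{\mu\nu}\cdot F_{\mu\nu}$, and abbreviate
$Q_{\mu\nu}=D_\mu Q_\nu-D_\nu Q_\mu$ and $DQ=D_\mu Q_\mu$.

The gauge-fixed action consists of $S_0/g^2$, a term linear in $Q$, a
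$B$-independent term quartic in $Q$, and
\begin{align}
S_{\rm a}&=\int\Big[\tfrac14 Q_{\mu\nu}\cdot Q_{\mu\nu}
+\tfrac12F_{\mu\nu}\cdot(Q_\mu\times Q_\nu)+\tfrac{1}{2\xi}(DQ)^2\Big]\,,
\qquad S_{\rm b}=\int D_\mu\bar c\cdot D_\mu c\,,\nonumber\\
S_{\rm c}&=g\int D_\mu Q_\nu\cdot(Q_\mu\times Q_\nu)\,,\qquad\qquad
S_{\rm d}=g\int D_\mu\bar c\cdot(Q_\mu\times c)\,.
\label{action}
\end{align}
The quantum gauge parameter $\xi\neq0$ is arbitrary; the PT corresponds to
$\xi=1$. Each term is invariant under the background transformations
\be
\delta_\omega B_\mu=D_\mu\omega\,,\qquad
\delta_\omega\Phi=\Phi\times\omega\,,\qquad \Phi=Q,c,\bar c\,.
\label{gauge}
\ee

\subsection{The SD equations and their four blocks}

Let $\Gamma[B,\Phi]$ be the one-particle irreducible effective action.
The background vertices are the derivatives of the gauge-invariant
functional $\widehat\Gamma[B]=\Gamma[B,0]$~\cite{Abbott}. Since $B$ is a
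parameter of the Legendre transformation, $\delta\widehat\Gamma/\delta B$ is
the expectation value of the derivative of the action, with the sources
adjusted so that $\langle\Phi\rangle=0$. The term linear in $Q$ drops out,
and we have
\be
\frac{\delta\widehat\Gamma}{\delta B_\mu}
=\frac{1}{g^2}E_\mu+\sum_{i={\rm a,b,c,d}}J^{(i)}_\mu[B]\,,\qquad
J^{(i)}_\mu=\langle j^{(i)}_\mu\rangle\,,\qquad
j^{(i)}_\mu=\frac{\delta S_i}{\delta B_\mu}\,,
\label{master}
\ee
where
\begin{align}
j^{({\rm a})}_\mu&=Q_\nu\times Q_{\mu\nu}+D_\nu(Q_\mu\times Q_\nu)
+\xi^{-1}Q_\mu\times DQ\,,&
j^{({\rm b})}_\mu&=\bar c\times D_\mu c-D_\mu\bar c\times c\,,\nonumber\\
j^{({\rm c})}_\mu&=g\,Q_\nu\times(Q_\mu\times Q_\nu)\,,&
j^{({\rm d})}_\mu&=g\,\bar c\times(Q_\mu\times c)\,.
\label{currents}
\end{align}

To express these expectation values through dressed quantities, write the
terms of $\Gamma[B,\Phi]$ that are quadratic and cubic in $\Phi$ as
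\be
\tfrac12K_{\alpha\beta}Q_\alpha Q_\beta+\bar c\,M c
+\tfrac16T_{\alpha\beta\gamma}Q_\alpha Q_\beta Q_\gamma
+Q_\alpha\,\bar c\,H_\alpha c\,.
\label{kernels}
\ee
Here $\alpha,\beta,\gamma$ collect position, color and Lorentz indices, and
matrix notation is used for the ghosts. The kernels $K,M,T,H$ depend on
$B$. Their tree-level values $K_0,M_0,T_0,H_0$ are read from
(\ref{action}). The propagators in the background are $\Delta=K^{-1}$ and
$G=M^{-1}$. Because $\langle\Phi\rangle=0$, expectation values of two or
three fields are connected. Denoting by a prime the derivative with respect
to $B$ in the direction of a test field $\eta_\mu$, we obtain
\begin{align}
\int\eta\cdot J^{({\rm a})}&=\tfrac12(K_0')_{\alpha\beta}\Delta_{\alpha\beta}\,,
\nonumber\\
\int\eta\cdot J^{({\rm b})}&=-\Tr\,(M_0'G)\,,\nonumber\\
\int\eta\cdot J^{({\rm c})}&=-\tfrac16(T_0')_{\alpha\beta\gamma}
\Delta_{\alpha\bar\alpha}\Delta_{\beta\bar\beta}\Delta_{\gamma\bar\gamma}
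T_{\bar\alpha\bar\beta\bar\gamma}\,,\nonumber\\
\int\eta\cdot J^{({\rm d})}&=\Delta_{\alpha\beta}\,
\Tr\,(H_{0\alpha}'\,G\,H_\beta\,G)\,.
\label{closed}
\end{align}

The block $i$ of the $n$-gluon vertex is
\be
\Gamma^{(i)}_{1|2\ldots n}=
\frac{\delta^{n-1}J^{(i)}_1}{\delta B_2\cdots\delta B_n}\bigg|_{B=0}\,.
\label{blocks}
\ee
The label $k$ stands for $(a_k,\mu_k,q_k)$, and the leg before the bar is
the bare one. Fields carry the factor $e^{iq_kx}$, the momenta sum to zero,
and they are always taken non-exceptional. The diagrams are generated by
the product rule, together with $\delta\Delta=-\Delta\,\delta K\,\Delta$ and
$\delta G=-G\,\delta M\,G$. The derivatives of $K,M,T,H$ at $B=0$ are the
dressed vertices with background legs.

For $n=2$ this gives $2$, $2$, $2$ and $4$ diagrams, which are the groups
(a)--(d) of~\cite{AP}. For $n=3$ it gives the four blocks
of~\cite{Patterns}, including the $7$ gluonic and $22$ ghost diagrams with
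two dressed loops found there. For any $n$, the block of a diagram is fixed
by the quantum lines that leave the vertex of the bare leg.

\subsection{Admissible propagators and vertices}

Consider a functional of $B$ and of fields transforming like $\Phi$, with
Taylor coefficients $X_{1\ldots n}$. Inserting plane waves in (\ref{gauge})
shows that it is invariant if and only if, for every background leg $j$,
\be
q_j^{\mu_j}X_{1\ldots n}=W_j[X]\equiv
-i\sum_{k\neq j}f^{a_ja_ke}\,
X_{1\ldots\hat\jmath\ldots n}\Big|_{a_k\to e,\;q_k\to q_k+q_j}\,,
\label{WI}
\ee
where the hat marks an omitted leg. This is the general linear WI of the BFM.

We call $K,M,T,H$ {\it admissible} if they are formal power series in $B$
whose coefficients obey (\ref{WI}), are invariant under Euclidean motions
and global color rotations, and have the permutation symmetries implied by
(\ref{kernels}). As in~\cite{AP,Patterns}, the loop integrals built from
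them are assumed to be regulated in a way that permits shifts of the
integration momenta. The exact kernels obey these WIs, and so do their
perturbative approximations and gauge-technique Ans\"atze. No regularity at
vanishing external momenta is required, so massless poles are allowed.

\section{Block-wise Ward identities on the dressed legs}
\label{sec:dressed}

Our first result is the following.

\medskip\noindent
{\bf Result 1.} {\it For any admissible kernels, any $n\geq2$ and each
$i={\rm a,b,c,d}$,}
\be
q_j^{\mu_j}\,\Gamma^{(i)}_{1|2\ldots n}=W_j[\Gamma^{(i)}]\,,
\qquad j=2,\ldots,n\,,
\label{R1}
\ee
{\it where leg $1$ is the bare leg in every term.}

\subsection{Demonstration}

Let $\Omega$ be the operator of multiplication by $\ad{\omega}(x)$. It is
antisymmetric, and $\delta_\omega\Phi=-\Omega\Phi$. We say that a kernel is
covariant if each of its indices transforms as a field does,
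\be
\delta_\omega X_{\alpha\beta\ldots}=
-\Omega_{\alpha\gamma}X_{\gamma\beta\ldots}
-\Omega_{\beta\gamma}X_{\alpha\gamma\ldots}-\cdots\,.
\label{cov}
\ee
Every factor in (\ref{closed}) has this property, for the following reasons.

({\bf 1}) By (\ref{WI}), admissibility means that each term of
(\ref{kernels}) is invariant. Hence $K,M,T,H$ are covariant. In particular,
$\delta_\omega K=[K,\Omega]$ and $\delta_\omega M=[M,\Omega]$.

({\bf 2}) It follows that
$\delta_\omega\Delta=-\Delta[K,\Omega]\Delta=[\Delta,\Omega]$, and likewise
$\delta_\omega G=[G,\Omega]$.

({\bf 3}) Let $\delta_\omega\eta=\eta\times\omega$. Then $B+t\eta$ transforms
as a gauge field for every real $t$, so the tree-level kernels evaluated at
$B+t\eta$ are covariant. Differentiation at $t=0$ shows that
$K_0',M_0',T_0',H_0'$ are covariant.

In each line of (\ref{closed}) all indices are contracted in pairs. A pair
$X_{\alpha\ldots}Y_{\alpha\ldots}$ contributes to the variation the terms
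\be
-\Omega_{\alpha\gamma}X_{\gamma\ldots}Y_{\alpha\ldots}
-\Omega_{\alpha\gamma}X_{\alpha\ldots}Y_{\gamma\ldots}=0\,.
\ee
In momentum space the two terms cancel after a loop momentum is shifted by
the momentum of $\omega$. Consequently
\be
\delta_\omega\int\eta\cdot J^{(i)}[B]=0\,,\qquad\mbox{that is,}\qquad
\delta_\omega J^{(i)}_\mu=J^{(i)}_\mu\times\omega\,,
\label{Jcov}
\ee
for each $i$ separately. The Taylor coefficients of
$\int\eta\cdot J^{(i)}$ are the blocks (\ref{blocks}), with $\eta$ on leg
$1$ and $B$ on the other legs. Equation (\ref{WI}) applied to this
functional is (\ref{R1}), which completes the proof.

For $n=2$ the right-hand side of (\ref{R1}) contains only $J^{(i)}[0]=0$,
and we recover
\be
\Gamma^{(i)}_{1|2}=\delta^{a_1a_2}P_{\mu_1\mu_2}(q_2)\,\Pi^{(i)}(q_2^2)
=\Gamma^{(i)}_{2|1}\,.
\label{two}
\ee
For $n=4$ we obtain the identity conjectured in~\cite{Patterns},
\begin{align}
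i\,t^\sigma\Gamma^{(i)\,abcd}_{\rho|\mu\nu\sigma}(q,r,p,t)
={}&f^{dae}\,\Gamma^{(i)\,ebc}_{\rho|\mu\nu}(q+t,r,p)
+f^{dbe}\,\Gamma^{(i)\,aec}_{\rho|\mu\nu}(q,r+t,p)\nonumber\\
&+f^{dce}\,\Gamma^{(i)\,abe}_{\rho|\mu\nu}(q,r,p+t)\,.
\end{align}

\subsection{Repeated contractions and massless poles}

The WIs are easy to iterate for a special choice of colors. Take a Cartan
element $h$ and complex root vectors $t_\pm$, normalized by
$h\times t_\pm=\pm i\,t_\pm$ and $t_-\cdot t_+=1$. Give legs $1$ and $2$ the
colors $t_-$ and $t_+$, and all other legs the color $h$. Regard each vertex
as a function of $r=q_2$ at fixed $q_3,q_4,\ldots$, with $q_1$ determined by
momentum conservation. For $j\geq3$ only $k=1,2$ contribute to (\ref{WI}),
which becomes
\be
q_j^{\mu_j}X_{1\ldots n}=\nabla_{q_j}X_{1\ldots\hat\jmath\ldots n}\,,
\qquad \nabla_k f(r)\equiv f(r+k)-f(r)\,.
\label{diff}
\ee

This relates the vertices to the gluon mass. The inverse background
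propagator is $\widehat\Delta^{-1}(q^2)=q^2+g^2\sum_i\Pi^{(i)}(q^2)$.
Suppose that $\Pi^{(i)}$ has a finite limit at the origin. Applying
(\ref{diff}) to legs $3,\ldots,n$ and rescaling the momenta, we find
\be
\lim_{\tau\to0}\tau^{n-2}\,q_3^{\mu_3}\cdots q_n^{\mu_n}\,
\Gamma^{(i)}_{1|2\ldots n}(\tau q_1,\ldots,\tau q_n)
=\Pi^{(i)}(0)\,\nabla_{q_3}\cdots\nabla_{q_n}P_{\mu_1\mu_2}(r)\,.
\ee
Since $P_{\mu\nu}$ is not a polynomial, the last factor does not vanish
identically. A block that contributes to $\widehat\Delta^{-1}(0)$ therefore
diverges at least as $\tau^{2-n}$ in every vertex with $n\geq3$. The
familiar link between a gluon mass and singular vertices~\cite{Cornwall,AP}
thus holds within each block and for all $n$.

\section{The Ward identity of the bare leg}
\label{sec:bare}

Result 1 expresses the covariance of $J^{(i)}$. The WI of the bare leg
would express its conservation. Indeed, the Taylor coefficients of
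$N^{(i)}\equiv D_\mu J^{(i)}_\mu$ satisfy
\be
i\,N^{(i)}_{1|2\ldots n}=q_1^{\mu_1}\Gamma^{(i)}_{1|2\ldots n}
-W_1[\Gamma^{(i)}]\,,
\label{defect}
\ee
where in each term of $W_1$ the leg that absorbs $q_1$ is the bare one.

In this section the kernels are the exact ones, expanded in perturbation
theory. Gauge invariance of $\widehat\Gamma$ then gives
\be
\sum_iN^{(i)}=0\,.
\label{sumrule}
\ee
The individual terms vanish for $n=2$, by (\ref{two}). They also vanish at
one loop, where the only currents are $\langle j^{({\rm a})}\rangle_0$ and
$\langle j^{({\rm b})}\rangle_0$. Here $\langle\cdots\rangle_0$ is the
Gaussian average with the action $S_{\rm a}+S_{\rm b}$, and these two
currents are the gradients of the invariant functionals
$\frac12\Tr\ln K_0$ and $-\Tr\ln M_0$. Beyond these cases we will show the
following.

\medskip\noindent
{\bf Result 2.} {\it Fix $n\geq3$ and constants $w_i$. Suppose that the
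two-loop term of $\sum_iw_i\Gamma^{(i)}_{1|2\ldots n}$ obeys the WI of the
bare leg, or that it is Bose symmetric. If this holds at $\xi=1$, then}
\be
w_{\rm a}=w_{\rm c}\,,\qquad 2w_{\rm a}+w_{\rm b}=3w_{\rm d}\,.
\label{R2}
\ee
{\it In particular, no nonempty proper subset of the four blocks has either
property. If it holds for all $\xi$ in a neighborhood of $1$, with the same
$w_i$, then all four $w_i$ are equal.}
\medskip

We first compute the pole in $\epsilon$ of each $N^{(i)}$ at two loops, and
then show that it cannot cancel for any $n\geq3$.

\subsection{Structure of the two-loop poles}

We use the standard locality of counterterms in dimensional
regularization~\cite{Collins}: at non-exceptional Euclidean momenta, once
the pole parts of its subgraphs have been subtracted, the remaining poles
of a graph are polynomial in the external momenta.

The two-loop graphs of blocks (b), (c) and (d) consist of two vertices
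joined by three propagators in the background. The bare leg is attached to
a ghost line in (b), and to a vertex in (c) and (d). A one-loop subgraph is
obtained by removing one of the three lines. Summed over background
insertions, its pole part is local, and it is covariant by the argument of
Sec.~\ref{sec:dressed}. Two kinds of poles do not contribute to $N^{(i)}$.

({\bf 1}) {\it Overall poles.} They form a local covariant vector of
dimension three built from $B$. This must be a multiple of $E_\mu$, and
$D_\mu E_\mu=0$.

({\bf 2}) {\it Subgraphs with two external ghosts.} If such a subgraph does
not contain the bare leg, it is a ghost self-energy. Its pole is
proportional to $S_{\rm b}$, and produces a multiple of
$\langle j^{({\rm b})}\rangle_0$. If it contains the bare leg, its color
factor is proportional to $f^{abc}$ by (\ref{color}), so its pole is a
combination of $\bar c\times D_\mu c$ and $D_\mu\bar c\times c$. Since
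$M_0=-D^2$ is symmetric,
\be
\langle\bar c\times D_\mu c\rangle_0=-\langle D_\mu\bar c\times c\rangle_0
=\tfrac12\langle j^{({\rm b})}_\mu\rangle_0\,.
\ee
All these currents are conserved.

There remain the subgraphs with two external quantum gluons. Write their
pole part as $(\lambda/\epsilon)\,O^{(i)}_\mu$, with
$\lambda=g^2C_A/16\pi^2$ and $O^{(i)}_\mu$ quadratic in $Q$. At two loops,
\be
N^{(i)}=\frac{\lambda}{\epsilon}\,D_\mu\langle O^{(i)}_\mu\rangle_0
+{\cal O}(\epsilon^0)\,,\qquad i={\rm b,c,d}\,.
\label{NO}
\ee
The result will involve the two one-loop functionals
\be
U=D_\mu D_\nu\langle Q_\mu\times Q_\nu\rangle_0\,,\qquad
V=D_\mu\langle Q_\mu\times DQ\rangle_0\,,
\label{UV}
\ee
which are finite by the argument in ({\bf 1}).

\subsection{The ghost blocks}

For (b) and (d) the relevant subgraph is a closed ghost loop in an external
$Q$. To treat both at once, shift $B\to B+\eta$ in $S_{\rm b}$ and
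$B\to B+\zeta$ in $S_{\rm d}$. The ghost operator becomes
\be
-(D+\ad{\eta})^2-g\,(D+\ad{\zeta})_\mu\,\ad{Q}_\mu=-{\cal D}^2-Y\,,
\ee
where ${\cal D}$ is the covariant derivative of $B+\eta+gQ/2$, and
\be
Y=\frac g2\,\ad{DQ}-\frac g2\,\{\ad{\eta}_\mu,\ad{Q}_\mu\}
+g\,\ad{\zeta}_\mu\ad{Q}_\mu-\frac{g^2}{4}\,\ad{Q}_\mu\ad{Q}_\mu\,.
\ee
The pole of the loop is given by the one-loop formula of~\cite{tHooft},
\be
-\Tr\ln(-{\cal D}^2-Y)\Big|_{\rm pole}=\frac{1}{16\pi^2\epsilon}
\int\tr\Big(\tfrac1{12}[{\cal D}_\mu,{\cal D}_\nu]^2+\tfrac12Y^2\Big)\,.
\ee
We need the terms quadratic in $Q$ and linear in $\eta$ or $\zeta$. At order
$Q^2$ the first term equals $-\lambda/(12\epsilon)$ times $S_{\rm a}$ without
its gauge-fixing part, evaluated at $B+\eta$. In the second term, the
anticommutator drops out by (\ref{color}), while $\zeta$ gives
\be
\frac{g^2}{2}\,\tr\big(\ad{DQ}\;\ad{\zeta}_\mu\,\ad{Q}_\mu\big)
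=-\frac{g^2C_A}{4}\,\zeta_\mu\cdot(Q_\mu\times DQ)\,.
\ee
Differentiating with respect to $\eta$ and $\zeta$, we find for any $\xi$
\be
O^{({\rm b})}_\mu=-\tfrac1{12}\big(j^{({\rm a})}_\mu
-\xi^{-1}Q_\mu\times DQ\big)\,,\qquad
O^{({\rm d})}_\mu=-\tfrac14\,Q_\mu\times DQ\,.
\label{Obd}
\ee

\subsection{The gluonic blocks}

For (c) we set $\xi=1$. The subgraph arises when two of the three fields in
$j^{({\rm c})}$ are contracted with $-S_{\rm c}$. By covariance it suffices
to compute its pole at $B=0$. Under $Q\to Q+\psi$, the terms of $S_{\rm c}$
quadratic in $\psi$ are
\be
g\int\Big[\partial_\mu Q_\nu\cdot(\psi_\mu\times\psi_\nu)
+\partial_\mu\psi_\nu\cdot(Q_\mu\times\psi_\nu)
+\partial_\mu\psi_\nu\cdot(\psi_\mu\times Q_\nu)\Big]\,.
\ee
Both fields $\psi(y)$ are joined to the same point $x$ by the free
propagator $R(x-y)$, where $R=(-\partial^2)^{-1}$. We may therefore use
$R\,\partial R=\frac12\partial(R^2)$ and integrate by parts. The second term
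then vanishes, and the third becomes one half of the first. The pole of
$R(x-y)^2$ is $\delta(x-y)/(16\pi^2\epsilon)$, so that
\be
\langle\psi^a_\mu(x)\psi^b_\nu(x)\rangle\Big|_{\rm pole}
=-\frac{3g}{32\pi^2\epsilon}\,f^{abc}\,Q^c_{\mu\nu}(x)\,.
\ee
Now insert $f^{abc}Q^c_{\mu\nu}$ for a pair of fields in
$Q_\nu\times(Q_\mu\times Q_\nu)$. The last two fields give
$C_A\,Q_\nu\times Q_{\mu\nu}$, the first two give half of this, and the two
fields $Q_\nu$ give zero. Thus
\be
O^{({\rm c})}_\mu=-\tfrac94\,Q_\nu\times Q_{\mu\nu}
=-\tfrac94\big[j^{({\rm a})}_\mu-D_\nu(Q_\mu\times Q_\nu)
-Q_\mu\times DQ\big]\,.
\label{Oc}
\ee

We substitute (\ref{Obd}) and (\ref{Oc}) into (\ref{NO}), use the
conservation of $\langle j^{({\rm a})}\rangle_0$, and obtain block (a) from
(\ref{sumrule}). At $\xi=1$ the outcome is
\be
N^{(i)}=\frac{\lambda}{\epsilon}\,(u_iU+v_iV)+{\cal O}(\epsilon^0)\,,
\qquad
\begin{array}{c|cccc}
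i&{\rm a}&{\rm b}&{\rm c}&{\rm d}\\ \hline
u_i&\;-9/4\;&0&\;9/4\;&0\\
v_i&\;-25/12\;&\;1/12\;&\;9/4\;&\;-1/4
\end{array}
\label{table}
\ee
For general $\xi$ the ghost blocks have $u_{\rm b}=u_{\rm d}=0$,
$v_{\rm b}=1/(12\xi)$ and $v_{\rm d}=-1/4$.

\subsection{From three legs to any number}

Take a unit vector $z$ orthogonal to the momenta $r$ and $p$, and the background
\be
B_\mu=z_\mu\,\phi(x)\,,\qquad \phi=t_1e^{irx}+t_2e^{ipx}\,,\qquad q=-r-p\,.
\label{bg}
\ee
In the Appendix we compute the terms of $U$ and $V$ that are bilinear in the
colors $t_1,t_2$, at $\xi=1$. Omitting the common factor
$(C_A/16\pi^2)\,(t_1\times t_2)\,e^{-iqx}$, they are
\begin{align}
U(r,p)&=2\,(r\cdot p)\ln\frac{r^2}{p^2}\,,\nonumber\\
V(r,p)&=p^2\ln\frac{p^2}{q^2}-r^2\ln\frac{r^2}{q^2}
+16\pi^2\,(p^2-r^2)(r\cdot p)\,C(r,p)\,,
\label{UVres}
\end{align}
where $C$ is the scalar triangle integral (\ref{IC}). On the plane
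$r\cdot p=0$ we have $U=0$ and
\be
V=r^2\ln\Big(1+\frac{p^2}{r^2}\Big)-p^2\ln\Big(1+\frac{r^2}{p^2}\Big)\,,
\ee
which is not a polynomial in $r$. Nor is $U$ itself a polynomial. Hence
$uU+vV$ is a polynomial in $r$, at fixed $p$, only if $u=v=0$.

Let $\Gamma_{1|2\ldots n}$ and $N$ denote the two-loop combinations with
weights $w_i$, and choose the colors as in (\ref{diff}). Then $t_1=t_+$ and
$t_2=h$, and the color factor $t_-\cdot(t_+\times h)=-i$ is not zero. We
claim that either hypothesis of Result 2 makes $N_{1|23}$ a polynomial in $r$.

Suppose first that $N_{1|2\ldots n}=0$. Since $N$ is covariant by
(\ref{Jcov}), its coefficients obey (\ref{diff}). Contracting legs
$4,\ldots,n$ gives
\be
\nabla_{q_4}\cdots\nabla_{q_n}N_{1|23}=0\,.
\ee
Letting $q_4,\ldots,q_n\to0$, we see that all derivatives of $N_{1|23}$ of
order $n-3$ with respect to $r$ vanish, as claimed.

Suppose instead that $\Gamma_{1|23\ldots n}=\Gamma_{2|13\ldots n}$. Both
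sides obey (\ref{diff}), so the same argument shows that
$\Gamma_{1|23}-\Gamma_{2|13}$ is a polynomial in $r$. In $\Gamma_{2|13}$ leg
$1$ is dressed. Equations (\ref{R1}), (\ref{two}) and (\ref{defect})
therefore give
\be
q_1^{\mu_1}\big(\Gamma_{1|23}-\Gamma_{2|13}\big)=i\,N_{1|23}\,,
\ee
and the claim follows again.

Taking the pole in $\epsilon$, we conclude that
$\sum_iw_iu_i=\sum_iw_iv_i=0$. With the values in (\ref{table}), these are
the conditions (\ref{R2}). If each $w_i$ is $0$ or $1$, they force all
weights to equal $w_{\rm d}$.

For the last statement, subtract $w_{\rm a}$ times the sum rule
(\ref{sumrule}). Since $w_{\rm a}=w_{\rm c}$, only ghost blocks remain, and
the pole of $N$ for general $\xi$ is
\be
\frac{\lambda}{\epsilon}\Big[\frac{w_{\rm b}-w_{\rm a}}{12\,\xi}
-\frac{w_{\rm d}-w_{\rm a}}{4}\Big]V\,.
\ee
The Feynman rules make $V(r,p)$ a polynomial in $\xi$ and $1/\xi$. A
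derivative of order $n-3$ in $r$ that is nonzero at $\xi=1$ thus stays
nonzero nearby. The bracket must then vanish on an interval of $\xi$, which
gives $w_{\rm a}=w_{\rm b}=w_{\rm d}$. This completes the proof of Result 2.

Note that the ordinary renormalization of the fields, of $g$ and of $\xi$
cannot remove the effect. At this order it adds only multiples of $E_\mu$,
of the one-loop currents, and of their $\xi$-derivatives, all of which are
conserved.

\section{Gauge-invariant symmetrization}
\label{sec:sym}

A truncation made of complete blocks thus yields vertices that in general
lack both Bose symmetry and one of their WIs. The plain average
$\frac13(\Gamma_{1|23}+\Gamma_{2|13}+\Gamma_{3|12})$ restores the former.
However, by (\ref{R1}) and (\ref{defect}), it violates the WI of each leg
$j$ by $iN_{j|kl}/3$. In this section we restore both properties together.

\subsection{Construction}

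Let $J$ be any linear combination of the currents (\ref{closed}), evaluated
with admissible kernels. If $J$ is not conserved, the equation
$\delta\Gb/\delta B=J$ has no gauge-invariant solution. We therefore impose
only its component along $E_\mu$.

\medskip\noindent
{\bf Result 3.} {\it There is exactly one gauge-invariant formal power
series $\Gb[B]$, starting at second order in $B$, such that}
\be
\int E_\mu\cdot\frac{\delta\Gb}{\delta B_\mu}=\int E_\mu\cdot J_\mu\,.
\label{R3}
\ee
{\it Its vertices are Bose symmetric, obey (\ref{WI}) on all legs, and are
given by the finite recursion (\ref{rec}) below.}
\medskip

To prove this, set $\chi=\partial_\mu B_\mu$ and introduce the differential
operators
\be
{\cal E}=\int E_\mu\cdot\frac{\delta}{\delta B_\mu}\,,\qquad
\delta_\omega=\int D_\mu\omega\cdot\frac{\delta}{\delta B_\mu}\,,\qquad
L={\cal E}-\delta_\chi\,.
\ee
On a gauge-invariant functional $L$ coincides with ${\cal E}$. Every
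invariant solution of (\ref{R3}) therefore satisfies
\be
L\,\Gb=\int E_\mu\cdot J_\mu\,.
\label{Leq}
\ee
The part of $E_\mu-D_\mu\chi$ linear in $B$ is $-\partial^2B_\mu$. Hence $L$
multiplies the $n$-point coefficient by
\be
\sigma_n=q_1^2+\cdots+q_n^2>0\,,
\ee
and its other terms raise the order in $B$ by one or two. The right-hand
side of (\ref{Leq}) starts at second order, so (\ref{Leq}) has a unique
solution, found order by order. This proves uniqueness.

It remains to show that the solution of (\ref{Leq}) is gauge invariant. Let
$\omega$ be independent of $B$. Commutators of first-order operators are
determined by their action on $B_\mu$, and we have
\begin{align}
[\delta_\omega,{\cal E}]\,B_\mu&=E_\mu\times\omega-E_\mu\times\omega=0\,,
\nonumber\\
[\delta_\omega,\delta_\chi]\,B_\mu
&=D_\mu(\omega\times\chi+\partial_\nu D_\nu\omega)
=D_\mu(D_\nu\partial_\nu\omega)\,.
\end{align}
Thus $[\delta_\omega,L]=-\delta_{D_\nu\partial_\nu\omega}$. The right-hand
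side of (\ref{Leq}) is invariant, by (\ref{Jcov}). Writing
$\delta_\omega\Gb=\int\omega\cdot Z[B]$ and acting with $\delta_\omega$ on
(\ref{Leq}), we get
\be
L\int\omega\cdot Z=\int(D_\nu\partial_\nu\omega)\cdot Z\,.
\label{Zeq}
\ee
Suppose that $Z\neq0$, and let $Z_m$ be its coefficient of lowest order $m$
in $B$. Since $\Gb$ starts at second order, $m\geq1$. If $\omega$ carries
momentum $k$, the terms of order $m$ in (\ref{Zeq}) read
\be
(q_1^2+\cdots+q_m^2+k^2)\,Z_m=0\,,
\ee
a contradiction. Therefore $\Gb$ is invariant, and (\ref{Leq}) reduces to
(\ref{R3}). The vertices of $\Gb$ are Bose symmetric because they are
derivatives of one functional, and they obey (\ref{WI}) on all legs because
that functional is invariant.

To obtain them explicitly, differentiate (\ref{R3}) $n$ times at $B=0$.
The nonzero derivatives of $E$ are $q_j^2P(q_j)$ and the tree-level three-
and four-gluon vertices $S_{mjk}$ and $S_{mjkl}$ of $S_0$. Let $P_j$ be the
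transverse projector acting on leg $j$. By the WI just established,
$q_j^2P_j\Gb=q_j^2\Gb-q_{j\mu_j}W_j[\Gb]$, and we arrive at
\begin{align}
\sigma_n\,\Gb_{1\ldots n}={}&
\sum_j\Big\{q_j^2P_j\,\Gamma_{j|\cdots}+q_{j\mu_j}W_j[\Gb]\Big\}\nonumber\\
&+\sum_{j<k}S_{mjk}\big(\Gamma_{m|\cdots}-\Gb_{m\cdots}\big)
+\sum_{j<k<l}S_{mjkl}\big(\Gamma_{m|\cdots}-\Gb_{m\cdots}\big)\,.
\label{rec}
\end{align}
Here $\Gamma_{j|\cdots}$ are the coefficients of $J$, and the dots stand for
the external legs not displayed in that term. The color and Lorentz indices
of $m$ are summed. In $\Gamma$ and $\Gb$, the leg $m$ carries the total
momentum of the external legs of $S$. The right-hand side contains $\Gb$
only with fewer than $n$ legs, and involves no further integration.

The idea behind (\ref{Leq}) is to integrate $J$ along a path in field space.
Formally its solution is
\be
\Gb[B]=\int_0^\infty\!dt\int E_\mu[B_t]\cdot J_\mu[B_t]\,,\qquad
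\partial_tB_{t\mu}=-(E_\mu-D_\mu\chi)[B_t]\,,\qquad B_0=B\,.
\ee
This path is the Yang-Mills gradient flow, with the usual term that damps
the gauge modes~\cite{flow}. The distinction between covariant and
integrable currents, and the integration of a covariant current along a
path, are known from the theory of anomalies~\cite{anomaly}. The gradient
flow has been used to define gauge-invariant actions for chiral
fermions~\cite{chiral}. We are not aware of an earlier application to SD
truncations.

\subsection{Properties of the symmetrized blocks}

For $n=2$, Eqs.~(\ref{rec}) and (\ref{two}) give $\Gb_{12}=\Gamma_{1|2}$. For
$n=3$ the second line of (\ref{rec}) is then absent, and (\ref{defect}) leads to
\be
\Gb_{123}=\frac{1}{q_1^2+q_2^2+q_3^2}\sum_{j=1}^3
\Big(q_j^2\,\Gamma_{j|kl}-i\,q_{j\mu_j}N_{j|kl}\Big)\,,
\qquad\{j,k,l\}=\{1,2,3\}\,.
\label{three}
\ee
The plain average is replaced by a weighted one, with a longitudinal
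correction. This formula can be checked directly. Since $N$ is covariant and
has no term linear in $B$, $N_{j|kl}$ is transverse on legs $k$ and $l$.
Contracted with $q_1$, the term $j$ of the sum therefore gives $q_j^2W_1$,
for each $j$, and the denominator cancels.

For general $n$, the construction has the following properties.

(i) {\it It acts block by block and preserves the exact vertices.} The map
$J\to\Gb$ is linear. If $J$ is already the gradient of an invariant
functional, uniqueness shows that the map returns that functional. For the
exact kernels, (\ref{master}) therefore implies
\be
\widehat\Gamma[B]-\widehat\Gamma[0]=\frac{1}{g^2}S_0[B]
+\Gb^{({\rm a})}[B]+\Gb^{({\rm b})}[B]
+\Gb^{({\rm c})}[B]+\Gb^{({\rm d})}[B]\,,
\ee
with every term gauge invariant. The map does not contain $g$. It thus
leaves the one-loop blocks unchanged, and an approximation to the total
current that is correct through a given loop order yields vertices correct
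through that order.

(ii) {\it It does not alter the gluon mass.} Since
$\Gb^{(i)}_{12}=\Gamma^{(i)}_{1|2}$, every $\Pi^{(i)}(q^2)$ is unchanged.

(iii) {\it It creates no massless pole.} By induction on (\ref{rec}),
$\Gb_{1\ldots n}$ is a finite linear combination of the original blocks with
at most $n$ legs. The coefficients are rational in the momenta, because
$q_j^2P_j$ is a polynomial. Their denominators are products of factors
\be
\sum_{A\in\pi}\Big(\sum_{j\in A}q_j\Big)^2\,,
\label{den}
\ee
where $\pi$ is a partition of the legs into at least three sets. Such a
factor vanishes only if at least two independent sums of momenta vanish
together. The coefficients therefore stay finite when the momentum of any
single channel tends to zero, the others being generic.

The last property matters for mass generation. One could also enforce the
three WIs for $n=3$ by averaging
$\Gamma_{j|kl}-i\,q_{j\mu_j}N_{j|kl}/q_j^2$ with equal weights. That would
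insert by hand factors $q_\mu/q^2$, which are the very structures whose
dynamical appearance signals a gluon mass. Equation (\ref{three}) avoids them.

\section{Discussion and Conclusions}
\label{sec:concl}

We have determined how the block-wise transversality of~\cite{AP} extends to
the whole set of background gluon vertices. (i) On the dressed legs it
extends without restriction, which settles the conjecture
of~\cite{Patterns} and its generalization to all $n$. (ii) On the bare leg
it fails for every $n\geq3$, and the full sum is, up to a factor, the only
gauge-independent combination of blocks that survives. (iii) After the
symmetrization (\ref{rec}) it holds on all legs, together with Bose symmetry.

The difference between the two kinds of legs has a simple origin. Each block
is the expectation value of a piece of the color current. Each piece is
covariant, but gluons and ghosts exchange color, so the pieces need not be
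conserved. In the self-energy this is hidden by the symmetry (\ref{two}),
and at one loop the quantum fields do not interact with one another. The
two-loop three-gluon vertex is the first place where it can be seen.

In practice, any choice of blocks and of admissible Ans\"atze now defines a
gauge-invariant effective action. For example, the ghostless one-loop dressed
truncation considered in~\cite{AP} requires only an admissible $K[B]$.
Equation (\ref{rec}) then supplies Bose symmetric vertices with three, four
or more legs, whose WIs close on the truncated self-energy.

Some limitations should be kept in mind. Results 1 and 3 are identities
between regularized quantities, valid to all orders in $B$ and without
expansion in $g$. They do not establish that a massive solution exists.
They concern the background WIs, and say nothing about the Slavnov-Taylor
identities of quantum legs. The factors (\ref{den}) may vanish at other
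points after continuation to Minkowski momenta; the resulting singularities
cancel in the exact sum, but need not cancel in a single block. Finally,
the operators (\ref{currents}) mix under renormalization, as (\ref{Obd}) and
(\ref{Oc}) show, and we have not addressed the multiplicative
renormalization of a truncated equation.

\appendix*
\section{The one-loop functions $U$ and $V$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive (\ref{UVres}). At $\xi=1$ one has $M_0=-D^2$ and
$(K_0)_{\mu\nu}=M_0\delta_{\mu\nu}-2\ad{F}_{\mu\nu}$. Commuting covariant
derivatives gives
\be
(K_0)_{\mu\nu}D_\nu=D_\mu M_0+\ad{E}_\mu\,.
\label{KD}
\ee
For an operator ${\cal X}$, define
$\dl{\cal X}\dr^c=f^{cab}{\cal X}^{ab}(x,x)$, which vanishes if ${\cal X}$ is
symmetric. The color factors needed are
\be
f^{cab}\ad{X}^{ab}=-C_AX^c\,,\qquad
f^{cab}(\ad{X}\,\ad{Y})^{ab}=-\tfrac12C_A(X\times Y)^c\,,
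\ee
and the scalar integrals are
\be
I(k)=\int\frac{[dl]}{l^2(l+k)^2}\,,\qquad
C(r,p)=\int\frac{[dl]}{l^2(l+p)^2(l+p+r)^2}=C(p,r)\,.
\label{IC}
\ee
In four dimensions $I(k)-I(k')=\ln(k'^2/k^2)/16\pi^2$.

To first order in $B$,
$\langle Q_\mu\times Q_\nu\rangle_0=2\dl R\,\ad{F}_{\mu\nu}R\dr$, which is
$-2C_AI(k)F_{\mu\nu}$ for a mode of momentum $k$. By antisymmetry,
$U=\frac12F_{\mu\nu}\times\langle Q_\mu\times Q_\nu\rangle_0$. In the
background (\ref{bg}) we have
$F_{\mu\nu}=z_\nu\partial_\mu\phi-z_\mu\partial_\nu\phi$, and hence
\be
U=2C_A\,(r\cdot p)\,[I(p)-I(r)]\,(t_1\times t_2)\,e^{-iqx}\,.
\ee
This is the first line of (\ref{UVres}).

For $V$, we use $DQ\times DQ=0$, Eq.~(\ref{KD}), and the symmetry of
$D_\mu M_0^{-1}D_\mu$ to write
\be
V=\dl(K_0^{-1})_{\mu\nu}D_\nu D_\mu\dr
=-\dl(K_0^{-1})_{\mu\nu}\,\ad{E}_\nu\,M_0^{-1}D_\mu\dr\,.
\ee
In the background (\ref{bg}),
\be
-E_\mu=z_\mu\partial^2\phi-\phi\times\partial_\mu\phi\,,\qquad
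M_0^{-1}=R+2R\,\ad{\phi}\,(z\cdot\partial)R+\cdots\,,
\ee
and $(K_0^{-1})_{\mu\nu}=M_0^{-1}\delta_{\mu\nu}+2R\,\ad{F}_{\mu\nu}R+\cdots$.
At second order in $\phi$ there are four terms,
\begin{align}
V_1&=-\dl R\;\ad{\phi\times\partial_\mu\phi}\;R\,\partial_\mu\dr\,,\nonumber\\
V_2&=\dl R\;\ad{\partial^2\phi}\;R\;\ad{\phi}\dr\,,\nonumber\\
V_3&=2\dl R\,\big(\ad{\phi}\,R\,\ad{\partial^2\phi}
+\ad{\partial^2\phi}\,R\,\ad{\phi}\big)R\,(z\cdot\partial)^2\dr\,,\nonumber\\
V_4&=2\dl R\;\ad{\partial_\mu\phi}\;R\;\ad{\partial^2\phi}\;R\,\partial_\mu\dr\,.
\end{align}
The momentum integral in $V_3$ is symmetric under $r\leftrightarrow p$ while
its color factor is antisymmetric, so $V_3=0$. In $V_4$ we use
$2\,r\cdot l=(l+p+r)^2-(l+p)^2+p^2-q^2$. In units of
$-\frac12C_A(t_1\times t_2)e^{-iqx}$, the other three terms are
\begin{align}
V_1&=(r^2-p^2)\,I(q)\,,\nonumber\\
V_2&=p^2I(p)-r^2I(r)\,,\nonumber\\
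V_4&=p^2\big[I(p)-I(q)+(p^2-q^2)\,C\big]-(r\leftrightarrow p)\,.
\end{align}
Since $p^2+r^2-q^2=-2\,r\cdot p$, their sum is
\be
2p^2[I(p)-I(q)]-2r^2[I(r)-I(q)]-2\,(p^2-r^2)(r\cdot p)\,C\,.
\ee
The ultraviolet poles cancel, as they must, and we obtain the second line
of (\ref{UVres}).

\end{document}
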